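# Tensor ideals in the stable module category of a finite group over a commutative ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson, Iyengar and Krause constructed a compactly generated stable module category for a finite group $G$ over any commutative ring $R$, with a view to classifying its tensor ideals. We determine exactly when its thick tensor ideals are classified by supports, and compute the Balmer spectrum in all those cases. When $R$ is in addition noetherian, we classify the localising tensor ideals. The results cover $\mathbb Z$ and all Dedekind domains. Over $\mathbb Z$, the lattice of localising tensor ideals is not modular unless $G$ is trivial.

## 1. Introduction

Let $R$ be a commutative ring and $G$ a finite group. Following [BIK3], give the category of $RG$-modules the $R$-split exact structure, and put
$$\mathsf K=\mathsf K(R)=\operatorname{stmod}(RG),\qquad \mathsf T=\mathsf T(R)=\operatorname{StMod}^{\rm cw}(RG).$$
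Here $\mathsf K$ is the stable category of finitely presented modules. The category $\mathsf T$ is the stable category of all modules, modulo the filtered colimits of weakly injective modules. Both are tensor triangulated under $\otimes=\otimes_R$. In general $\mathsf K$ is not rigid.

### Previous results

The main theorem of [BIK3] says that $\mathsf T$ is compactly generated by $\mathsf K$, and that vanishing in $\mathsf T$ is detected after localising at the primes dividing $|G|$. Its authors name as a motivation the extension to general $R$ of two results for fields: the classifications of thick tensor ideals [BCR] and of localising tensor ideals [BIK1]. They show that the first cannot hold verbatim over $\mathbb Z$.

The best subsequent result I know is due to Baland, Chirvasitu and Stevenson [BCS]. If $R=S/t^n$, where $S$ is a discrete valuation ring with uniformiser $t$ and residue field $k$, they prove that $\operatorname{Spc}\mathsf K$ is a disjoint union of $n$ copies of $\operatorname{Proj}H^*(G,k)$. For regular $R$ of finite dimension, Baland and Stevenson [BS], building on work of Poulton, obtain a map with dense image from $\operatorname{Spc}\mathsf K$ to the spectrum of the singularity category of $RG$.

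The smaller, rigid category of $RG$-lattices is well understood. Lau [Lau] computed its spectrum, and the corresponding large category is stratified [Bar, BBIKP]. These results do not determine the ideals of $\mathsf K$ or $\mathsf T$.

### New results

A *chain ring* is a ring whose ideals are totally ordered. A ring is *arithmetical* if its localisations at maximal ideals are chain rings. Examples are principal ideal rings, Dedekind and Prüfer domains, and their quotients.

**Theorem A.** *For any commutative ring $R$ and finite group $G$, the following are equivalent.*

1. *$R_\mathfrak m$ is a chain ring for every maximal ideal $\mathfrak m$ containing $|G|$.*
2. *Every thick tensor ideal of $\mathsf K$ is radical.*
3. *If $M\otimes M=0$ in $\mathsf K$, then $M=0$.*

So if (1) fails, no support theory with a tensor product formula can classify the thick tensor ideals. If (1) holds, we can replace $R$ by an arithmetical ring without changing $\mathsf K$ or $\mathsf T$ (Lemma 2.2).

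Put
$$H_R=R\otimes_{\mathbb Z}H^{\rm even}(G,\mathbb Z),\qquad Y_R=\operatorname{Proj}H_R .$$
For arithmetical $R$, let $\operatorname{Irr}R$ be the set of proper ideals $I$ such that $a,b\notin I$ implies $Ra\cap Rb\not\subseteq I$. These are the irreducible ideals. Topologise $\operatorname{Irr}R$ as a subspace of $\{0,1\}^R$, and put
$$I^\#=\{r\in R: rb\in I\text{ for some }b\notin I\}.$$

**Theorem B.** *Let $R$ be arithmetical, not necessarily noetherian. There is a homeomorphism*
$$\operatorname{Spc}\mathsf K\;\cong\;\{(I,\mathfrak q)\in\operatorname{Irr}R\times Y_R:\ I^\#\subseteq\mathfrak q\}.$$
*The thick tensor ideals of $\mathsf K$ correspond bijectively to the Thomason subsets of this space.*

For $R=S/t^n$ this is the theorem of [BCS]. Write $\mathbb N=\{1,2,\dots\}$, with one-point compactification $\mathbb N\cup\{\infty\}$. The irreducible ideals of $\mathbb Z$ are $0$ and the $(p^n)$, so
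$$\operatorname{Spc}\operatorname{stmod}(\mathbb ZG)\cong\coprod_{p\,\mid\,|G|}(\mathbb N\cup\{\infty\})\times\operatorname{Proj}H^*(G,\mathbb F_p).$$

For finite $\ell$, let $\Lambda_\ell$ be the lattice of subsets of $\{1,\dots,\ell\}$. Let $\Lambda_\infty$ be the set of pairs $(S,\epsilon)$ with $S\subseteq\mathbb N$ and $\epsilon\in\{0,1\}$, ordered by
$$(S,\epsilon)\le(S',\epsilon')\iff S\subseteq S'\ \text{ and }\ \bigl(\epsilon\le\epsilon'\text{ or }S'\setminus S\text{ is infinite}\bigr).$$

**Theorem C.** *Let $R$ be noetherian and satisfy the conditions of Theorem A. For $\mathfrak q\in Y_R$, let $\ell(\mathfrak q)\in\mathbb N\cup\{\infty\}$ be the length of the local ring $R_{\mathfrak q\cap R}$. The lattice of localising tensor ideals of $\mathsf T$ is isomorphic to*
$$\prod_{\mathfrak q\in Y_R}\Lambda_{\ell(\mathfrak q)} .$$

The ideals are given explicitly in (5.2). Let $E$ and $O$ be the sets of even and odd numbers. In $\Lambda_\infty$, the elements $(E,0)<(E,1)$ have the same meet $(\emptyset,1)$ and the same join $(\mathbb N,0)$ with $(O,0)$. Thus for $G\neq1$ the lattice of localising tensor ideals of $\mathsf T(\mathbb Z)$ is not modular. In particular, it is not a lattice of sets under union and intersection.

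We also sharpen the detection statement [BIK3, Theorem 1.1(4)] to a test over fields.

**Corollary D.** *Let $R$ be as in Theorem C. An $RG$-module $X$ is zero in $\mathsf T$ if and only if, for each prime $\mathfrak p$ containing $|G|$, the $\kappa(\mathfrak p)G$-modules*
$$\mathfrak p^{n-1}X_\mathfrak p/\mathfrak p^nX_\mathfrak p\quad(n\ge1)\qquad\text{and}\qquad\{x\in X_\mathfrak p:\mathfrak px=0\}$$
*are projective.*

We do not compute the spectrum when the conditions of Theorem A fail, nor the localising ideals for non-noetherian rings.

## 2. Preliminaries

We write $\langle-\rangle$ for the thick tensor ideal and $\operatorname{Loc}(-)$ for the localising subcategory generated by a class of objects.

By [BIK3, Theorem 5.6], $\mathsf K$ is a full subcategory of compact generators of $\mathsf T$. A module map is stably zero exactly when it is the trace $\operatorname{Tr}_G\theta$ of an $R$-linear map [BIK3, Theorem 2.5]. Dimension shifting then gives
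$$\operatorname{Hom}^*_{\mathsf T}(M,X)\cong\hat H^*(G,\operatorname{Hom}_R(M,X))\qquad(M\text{ finitely presented}).\tag{2.1}$$

*Remark.* The identification of $\mathsf K$ with the compact objects in [BIK3] must be read up to direct summands. For $\mathbb ZC_6$ we have $\operatorname{End}(\mathbf 1)=\mathbb Z/6$. Splitting its idempotents in $\mathsf K$ would give a finitely generated module $M$ that is stably $\mathbf 1$ at $2$ and stably zero at $3$. Characters of weakly projective $\mathbb Z_{(p)}G$-modules vanish on $p$-singular elements. So the character of $\mathbb Q\otimes M$ at a generator would be both $1$ and $0$. This distinction does not affect the spectrum or the lattice of thick ideals.

**Lemma 2.1.** *Let $A$ be a commutative $R$-algebra. An $R$-linear functor $\Phi\colon\operatorname{Mod}R\to\operatorname{Mod}A$ that commutes with filtered colimits induces an exact, coproduct-preserving, $H_R$-linear functor $\mathsf T(R)\to\mathsf T(A)$.*

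*Proof.* The functor preserves split sequences and direct sums. It satisfies $\Phi(X\otimes_{\mathbb Z}L)\cong\Phi(X)\otimes_{\mathbb Z}L$, naturally in the $\mathbb ZG$-lattice $L$. Taking $L=\mathbb ZG$ shows that it preserves weakly injective modules, and hence their filtered colimits. It is $H_R$-linear because integral cohomology classes are represented by maps of $\mathbb ZG$-lattices. ∎

**Lemma 2.2.** *Let $R'=(1+|G|R)^{-1}R$. Base change gives tensor equivalences $\mathsf K(R)\simeq\mathsf K(R')$ and $\mathsf T(R)\simeq\mathsf T(R')$, and $Y_{R'}=Y_R$. Condition (1) of Theorem A holds if and only if $R'$ is arithmetical.*

*Proof.* The groups (2.1) commute with localisation and are killed by $|G|$. So base change is fully faithful on $\mathsf K$. Clearing denominators in a presentation shows that it is essentially surjective. The statement for $\mathsf T$ follows by compact generation.

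We have $Y_{R'}=Y_R$ because $|G|$ kills $H_R^{>0}$. Finally, the maximal ideals of $R'$ correspond to those of $R$ containing $|G|$, with the same local rings. ∎

An *$AG$-lattice* is an $AG$-module that is finitely generated projective over $A$. Let $\operatorname{stlat}(AG)$ be the stable category of lattices. Its thick tensor ideals are radical, since $L$ is a summand of $L\otimes L^*\otimes L$.

For a prime tensor ideal $\mathcal P$, let $\rho(\mathcal P)$ be the ideal generated by the homogeneous classes $\zeta$ with $\operatorname{cone}\zeta\notin\mathcal P$. Lau [Lau, Corollary 1.4] proves that
$$\rho\colon\operatorname{Spc}\operatorname{stlat}(AG)\to\operatorname{Proj}H^*(G,A)$$
is a homeomorphism for every commutative ring $A$. We use the following form.

**Lemma 2.3.** *Let $A$ be a domain. Then $H_A\to H^*(G,A)$ is injective, and every homogeneous element has a power in its image. Hence $\rho\colon\operatorname{Spc}\operatorname{stlat}(AG)\to Y_A$ is a homeomorphism.*

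*Proof.* The universal coefficient theorem gives injectivity. In characteristic $0$ it also gives surjectivity in even degrees.

In characteristic $p$ we use the standard Bockstein argument. Since $H^*(G,A)=A\otimes H^*(G,\mathbb F_p)$ and Frobenius is additive in even degrees, it suffices to lift a $p$-power power of each even class $y\in H^*(G,\mathbb F_p)$ to $H^*(G,\mathbb Z)$.

The connecting map of $\mathbb Z/p\to\mathbb Z/p^{i+1}\to\mathbb Z/p^i$ is a derivation, so it kills $p$th powers of even classes. Hence $y^{p^s}$ lifts to $H^*(G,\mathbb Z/p^{s+1})$. Its integral Bockstein is $p^s$ times that of the lift, and this vanishes when $p^s$ is the $p$-part of $|G|$. ∎

We use two further results.

- Radical thick tensor ideals correspond, via supports, to Thomason subsets of the spectrum. These are the unions of closed sets with quasi-compact complement [Bal, Theorem 4.10].
- Over an arithmetical ring, every finitely presented module is a summand of a direct sum of cyclic modules [War].

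## 3. An object with square zero

In Theorem A, (2)⇒(3) is clear. We prove (3)⇒(1), using a module of the kind considered in [War].

Suppose $|G|\in\mathfrak m$ and $R_\mathfrak m$ is not a chain ring. Choose $x,y\in R$ such that neither divides the other in $R_\mathfrak m$. Let $D$ be the module with trivial $G$-action, generators $d_1,d_2$, and relations
$$yd_1=0,\qquad xd_2=0,\qquad xd_1=yd_2 .$$
Put $z=xd_1$, so that $(x,y)D=Rz$. Let $C$ be the cone in $\mathsf K$ of the projection $\pi\colon D\to\bar D=D/Rz$.

In $D\otimes D$ we have $z\otimes d_1=d_2\otimes yd_1=0$ and $z\otimes d_2=d_1\otimes xd_2=0$. So $\pi\otimes D$ and $\pi\otimes\bar D$ are isomorphisms. Thus $C\otimes D=0=C\otimes\bar D$, and therefore $C\otimes C=0$.

Suppose $C=0$. Then $\operatorname{id}_D-\sigma\pi=\operatorname{Tr}_G\theta=|G|\theta$ for some $\sigma\colon\bar D\to D$ and $\theta\in\operatorname{End}_R(D)$. Evaluating at $z$ gives $z=|G|\theta(z)\in|G|Rz$, so $z=0$ in $D_\mathfrak m$. This means that
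$$(x,0)=\alpha(y,0)+\beta(0,x)+\gamma(x,-y)$$
for some $\alpha,\beta,\gamma\in R_\mathfrak m$. Hence $(1-\gamma)x=\alpha y$ and $\gamma y=\beta x$. One of $\gamma$ and $1-\gamma$ is a unit, contradicting the choice of $x,y$. So $C\ne0$. ∎

## 4. Thick tensor ideals

In this section $R$ is arithmetical. For $a\in R$, put $u(a)=R/aR$ with trivial action, and form the triangle
$$v(a)\to\mathbf 1\to u(a)\to .$$
These are the idempotents of [BIK3, Remark 6.10 and Stevenson's appendix]. If $a$ kills a module $M$, then $v(a)\otimes M=0$. In particular $u(a)\otimes v(a)=0$, and both objects are tensor idempotent.

Fix $I\in\operatorname{Irr}R$. Any finite set of elements outside $I$ has a common multiple outside $I$. It follows that $I^\#$ is an ideal. It is prime: if $rsb\in I$ with $b\notin I$, then either $sb\in I$ and $s\in I^\#$, or $sb\notin I$ and $r\in I^\#$.

Put $A=R/I^\#$. For an $R$-module $M$, define a submodule and an $A$-module by
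$$\tau_IM=\{m\in M: bm\in IM\text{ for some }b\notin I\},\qquad F_IM=M/\tau_IM .$$
This generalises the functor $M\mapsto t^{n-1}M$ used over $S/t^n$ in [BCS]. It commutes with filtered colimits, and $F_I(M/JM)=F_IM$ for $J\subseteq I$.

**Lemma 4.1.** *The functor $F_I$ is symmetric monoidal. It sends finitely presented modules to finitely generated projective $A$-modules.*

*Proof.* The module $F_I(R/J)$ is $A$ if $J\subseteq I$, and $0$ otherwise. Warfield's theorem now gives the second claim.

Both $F_I(M\otimes N)$ and $F_IM\otimes_AF_IN$ are quotients of $M\otimes N$. The two kernels agree when $M$ and $N$ are cyclic. They are compatible with sums, summands and filtered colimits, so they always agree. ∎

We obtain an exact tensor functor $F_I\colon\mathsf K\to\operatorname{stlat}(AG)$. Let $\mathcal E_I$ be the set of finite tensor products of objects $u(a)$ with $a\in I$ and $v(b)$ with $b\notin I$. Then $F_I(e)\cong\mathbf 1$ for all $e\in\mathcal E_I$.

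**Proposition 4.2.** *Let $M\in\mathsf K$.*

1. *$F_IM=0$ in $\operatorname{stlat}(AG)$ if and only if $M\otimes e=0$ for some $e\in\mathcal E_I$.*
2. *$F_I$ induces an equivalence $\mathsf K/\ker F_I\simeq\operatorname{stlat}(AG)$.*
3. *For a thick tensor ideal $\mathcal I$, we have $F_IM\in\langle F_I\mathcal I\rangle$ if and only if $M\otimes e\in\mathcal I$ for some $e\in\mathcal E_I$.*

*Proof.* (1) One direction is clear. For the other, write $\operatorname{id}_{F_IM}=\operatorname{Tr}_G\theta$.

For finitely presented $R$-modules $M$ and $N$, every linear map $F_IM\to F_IN$ lifts to $M/IM\to N/IN$. Indeed, this is clear for cyclic modules, and it passes to finite sums and summands. Since $M$ is finitely presented, $\theta$ therefore lifts to an $R$-endomorphism $\tilde\theta$ of $\bar M=M/JM$, for some finitely generated $J\subseteq I$.

The $RG$-map $\alpha=\operatorname{id}-\operatorname{Tr}_G\tilde\theta$ has finitely generated image inside $\tau_I\bar M$. After enlarging $J$, we thus have $b\alpha=0$ for some $b\notin I$. So $\alpha$, which represents the identity of $\bar M$ in $\mathsf K$, factors through $\bar M\otimes u(b)$. Hence $\bar M\otimes v(b)=0$. Finally, $R/J\otimes v(b)$ belongs to $\mathcal E_I$.

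(2) *Essential surjectivity.* Let $L$ be an $AG$-lattice. Choose a map $d\colon P_1\to P_0$ of finitely generated free $RG$-modules with $\operatorname{coker}(A\otimes d)=L$. Since $L$ is $A$-projective, there is an $R$-linear map $s\colon P_0\to P_1$ with $dsd\equiv d$ modulo $I^\#$. Choose $b\notin I$ such that $b(1-ds)d$ has all its matrix entries in $I$. Any multiple of $b$ outside $I$ also has this property. Put
$$M_b=P_0/b\,d(P_1).$$

The kernel of $P_0\to F_IM_b$ contains $d(P_1)+I^\#P_0$. Conversely, if $x$ lies in the kernel, then $cx\in IP_0+b\,d(P_1)$ for some $c\notin I$. Applying $1-ds$ gives $c(1-ds)x\in IP_0$. Hence $(1-ds)x\in I^\#P_0$, and so $x\in d(P_1)+I^\#P_0$. Thus $F_IM_b=L$.

*Fullness.* Let $\varphi\colon F_IM\to F_IN$ be $AG$-linear, and apply the construction to $L=F_IM$. Lift $P_0\to F_IM$ and its composite with $\varphi$ to $RG$-maps $P_0\to M$ and $P_0\to N$. They send $d(P_1)$ into $\tau_IM$ and $\tau_IN$.

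For suitable $b$ and finitely generated $J\subseteq I$, they therefore induce the two middle maps in
$$M\to M/JM\leftarrow M_b\to N/JN\leftarrow N .$$
The functor $F_I$ sends the third arrow to $\varphi$ and the others to identities. So this zigzag is a morphism of $\mathsf K/\ker F_I$ mapping to $\varphi$.

*Faithfulness.* A full exact functor $F$ that kills no nonzero object is faithful. To recall the argument, suppose $Ff=0$, and let $g$ follow $f$ in a triangle. Then $Fg$ has a left inverse $Fh$. The cone of $hg$ is killed by $F$, so $hg$ is invertible and $f=0$.

(3) The objects $M$ with $M\otimes e\in\mathcal I$ for some $e\in\mathcal E_I$ form a thick tensor ideal. It contains $\mathcal I$ and, by (1), $\ker F_I$. By (2) it is the preimage of a thick tensor ideal containing $F_I\mathcal I$. This proves one implication, and the other is clear. ∎

**Proposition 4.3.** *Let $\mathcal I$ be a thick tensor ideal and $M\notin\mathcal I$. There is $I\in\operatorname{Irr}R$ such that $M\otimes e\notin\mathcal I$ for all $e\in\mathcal E_I$.*

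*Proof.* By Zorn's lemma, choose a maximal set $\mathcal S$ of symbols $u(a),v(a)$ such that $M\otimes e\notin\mathcal I$ for every finite product $e$ of members of $\mathcal S$.

For each $a$, exactly one of $u(a),v(a)$ lies in $\mathcal S$. Both cannot, since their product is zero. If neither does, maximality gives a product $e$ of members of $\mathcal S$ such that $M\otimes e\otimes u(a)$ and $M\otimes e\otimes v(a)$ both lie in $\mathcal I$. Then $M\otimes e\in\mathcal I$, a contradiction.

Put $I=\{a:u(a)\in\mathcal S\}$. This is a proper ideal, because
$$v(0)=0,\qquad u(1)=0,\qquad u(a)\otimes u(b)\otimes v(ra+sb)=0 .$$
Suppose $a,b\notin I$ and $J=Ra\cap Rb\subseteq I$. The sequence
$$0\to R/J\to R/aR\oplus R/bR\to R/(a,b)\to0$$
splits at each maximal ideal, where one of $a,b$ divides the other. Its last term is finitely presented, so it splits. Hence $J$ is finitely generated, and $R/J\otimes v(a)\otimes v(b)=0$. But this object is a product of members of $\mathcal S$, a contradiction. So $I\in\operatorname{Irr}R$. ∎

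**Proof of Theorem A, (1)⇒(2).** By Lemma 2.2 we may assume $R$ is arithmetical. Propositions 4.2(3) and 4.3 give
$$\mathcal I=\bigcap_{I\in\operatorname{Irr}R}F_I^{-1}\langle F_I\mathcal I\rangle .$$
Each ideal on the right is radical, so $\mathcal I$ is radical. ∎

**Proof of Theorem B.** For a prime $\mathcal P$ of $\mathsf K$, put $I(\mathcal P)=\{a:u(a)\notin\mathcal P\}$. Proposition 4.3, with $M=\mathbf 1$, gives $I\in\operatorname{Irr}R$ with $\mathcal E_I\cap\mathcal P=\emptyset$. Since $u(a)\otimes v(a)=0$, we have $I=I(\mathcal P)$. By Proposition 4.2(1), $\mathcal P$ contains $\ker F_I$.

Conversely, a prime containing $\ker F_I$ has $I(\mathcal P)=I$. By Proposition 4.2(2) and Lemma 2.3, $\rho$ maps the set of such primes bijectively onto
$$Y_{R/I^\#}=\{\mathfrak q\in Y_R:I^\#\subseteq\mathfrak q\}.$$
So $\mathcal P\mapsto(I(\mathcal P),\rho(\mathcal P))$ is a bijection onto the stated space.

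The sets $\{\mathcal P:M\in\mathcal P\}$ form a basis of open sets of $\operatorname{Spc}\mathsf K$. The subbasic conditions $a\in I$, $a\notin I$ and $\zeta\notin\mathfrak q$ translate into $v(a)\in\mathcal P$, $u(a)\in\mathcal P$ and $\operatorname{cone}\zeta\in\mathcal P$. So the bijection is continuous.

To see that it is open, let $M\in\mathcal P$, where $\mathcal P$ corresponds to $(I,\mathfrak q)$. The support of $F_IM$ is closed and misses $\mathfrak q$. It therefore lies in the zero locus of a homogeneous $\zeta\in H_R\setminus\mathfrak q$, and so $F_IM\in\langle F_I\operatorname{cone}\zeta\rangle$. By Proposition 4.2(3), $M\otimes e\in\langle\operatorname{cone}\zeta\rangle$ for some $e\in\mathcal E_I$.

The conditions $e\notin\mathcal P'$ and $\operatorname{cone}\zeta\in\mathcal P'$ define a neighbourhood of $(I,\mathfrak q)$ in the product topology. They imply $M\in\mathcal P'$. This proves that the map is a homeomorphism. The classification follows from Theorem A and Balmer's theorem. ∎

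## 5. Localising ideals: reduction to one prime

From now on $R$ is noetherian and, by Lemma 2.2, arithmetical. Then $\dim R\le1$. By the Evens–Venkov theorem, $H_R$ is noetherian of finite Krull dimension.

We use the local cohomology functors $\Gamma_\mathfrak q$ of [BIK2, Theorem 1.1 and §§2–3], indexed by the homogeneous primes of $H_R$. That theory does not require rigidity. It gives the following facts.

- **(L1)** $\Gamma_\mathfrak q$ is exact and preserves coproducts. Its essential image $\mathsf T^\mathfrak q$ is the localising subcategory of those $X$ for which $\operatorname{Hom}^*(C,X)$ is $\mathfrak q$-local and $\mathfrak q$-torsion for all compact $C$. For such $X$ we have $\Gamma_\mathfrak qX\cong X$.
- **(L2)** $\Gamma_\mathfrak qX\in\operatorname{Loc}(X)$. The map $\mathcal L\mapsto(\mathcal L\cap\mathsf T^\mathfrak q)_\mathfrak q$ is a bijection from localising subcategories of $\mathsf T$ to families of localising subcategories of the $\mathsf T^\mathfrak q$. Its inverse takes the localising subcategory generated by a family.
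- **(L3)** Put $X/\!\!/(\zeta_1,\dots,\zeta_r)=X\otimes\bigotimes_i\operatorname{cone}\zeta_i$. If $X\in\mathsf T^\mathfrak q$ and all $\zeta_i\in\mathfrak q$, then $X\in\operatorname{Loc}(X/\!\!/(\zeta_1,\dots,\zeta_r))$.

Moreover, $\Gamma_\mathfrak q$ commutes with $-\otimes X$ and with the functors of Lemma 2.1. Indeed, $\Gamma_\mathfrak q$ is a composite of functors $\Gamma_V$ and $L_V$ for specialisation closed sets $V$. The triangle $\Gamma_VX\to X\to L_VX$ is characterised by two conditions: its first term lies in $\operatorname{Loc}(Z/\!\!/\mathfrak r: Z\in\mathsf T,\ \mathfrak r\in V)$, and $L_VX/\!\!/\mathfrak r=0$ for all $\mathfrak r\in V$. An exact, coproduct-preserving, $H_R$-linear functor preserves both conditions.

In particular each $\mathsf T^\mathfrak q$ is a tensor ideal, and (L2) restricts to a bijection on tensor ideals.

If $\mathfrak q\supseteq H_R^{>0}$, then $\mathsf T^\mathfrak q=0$. This follows from (L3): the object $\mathbf 1/\!\!/H_{\mathbb Z}^{>0}$ of $\operatorname{stlat}(\mathbb ZG)$ has empty support by Lemma 2.3, so it and its base change to $R$ vanish.

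It remains to show that, for $\mathfrak q\in Y_R$, the localising tensor ideals inside $\mathsf T^\mathfrak q$ form the lattice $\Lambda_{\ell(\mathfrak q)}$. Put $\mathfrak p=\mathfrak q\cap R$. Restriction identifies $\mathsf T(R_\mathfrak p)$ with the objects $X$ for which $X\to X_\mathfrak p$ is invertible [BIK3, Proposition 6.9]. By (2.1) and (L1), these include $\mathsf T^\mathfrak q$. For such $X$ we have $X\otimes Z\cong X\otimes Z_\mathfrak p$. So we may replace $R$ by $R_\mathfrak p$.

**Standing assumptions.** We fix $\mathfrak q\in Y_R$. The ring $R$ is a noetherian chain ring of length $\ell\le\infty$, with maximal ideal $(t)=\mathfrak q\cap R$ and residue field $k$.

For integers $0\le n\le\ell$, put $u_n=u(t^n)$ and $v_n=v(t^n)$. Thus $u_0=0$ and $v_0=\mathbf 1$. For $n\geq 1$, put $e_n=u_n\otimes v_{n-1}$. Since $v_n\otimes u_{n-1}=0$, there are triangles
$$e_n\to u_n\to u_{n-1}\to,\qquad v_n\to v_{n-1}\to e_n\to,\tag{5.1}$$
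where $v_n\to v_{n-1}$ is compatible with the maps to $\mathbf 1$.

Let $F_n=F_{(t^n)}\colon\mathsf T\to\operatorname{StMod}(kG)$. This is a tensor functor, and
$$F_nX\cong t^{n-1}X/t^nX .$$
We have $F_n(e_n)\cong k$, while $F_n$ kills $u_{n-1}$, $v_n$ and all $e_m$ with $m\ne n$.

Let $\mathsf T_n$ be the localising tensor ideal of those $X$ with $X\otimes v_n=0=X\otimes u_{n-1}$. It contains $e_n$, and $e_n\otimes X\cong X$ for $X\in\mathsf T_n$. For compact objects over $S/t^n$, the equivalence in the next lemma is due to [BCS].

**Lemma 5.1.** *The functor $F_n\colon\mathsf T_n\to\operatorname{StMod}(kG)$ is an equivalence. The ideal $\mathsf T_n\cap\mathsf T^\mathfrak q$ is a minimal nonzero localising tensor ideal.*

*Proof.* The natural maps $M\leftarrow v_{n-1}\otimes M\to e_n\otimes M$ are inverted by $F_n$, and they are invertible for $M\in\mathsf T_n$. Also $e\otimes e_n\cong e_n$ for all $e\in\mathcal E_{(t^n)}$. By Proposition 4.2(1), $e_n\otimes-$ therefore induces a functor $\mathsf K/\ker F_n\to\mathsf K\cap\mathsf T_n$ inverse to the canonical one.

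So $F_n\colon\mathsf K\cap\mathsf T_n\to\operatorname{stmod}(kG)$ is an equivalence, by Proposition 4.2(2). The compact objects $e_n\otimes M$ generate $\mathsf T_n$, and $F_n$ preserves coproducts. The first claim follows by [BIK3, Lemma 5.3].

By Lemma 2.3, $\mathfrak q$ corresponds to a point $\mathfrak q'\in\operatorname{Proj}H^*(G,k)$. By the same lemma and (L1), $\Gamma_\mathfrak q\operatorname{StMod}(kG)=\Gamma_{\mathfrak q'}\operatorname{StMod}(kG)$. This is a minimal nonzero localising tensor ideal by the stratification theorem [BIK1, Theorem 10.3]. ∎

For $S\subseteq\{n\in\mathbb N:n\le\ell\}$, define localising tensor ideals
$$\begin{aligned}\mathcal L(S,0)&=\operatorname{Loc}(\mathsf T_n\cap\mathsf T^\mathfrak q:n\in S),\\ \mathcal L(S,1)&=\{X\in\mathsf T^\mathfrak q:F_nX=0\text{ for all }n\notin S\}.\end{aligned}\tag{5.2}$$
For both of them, $S$ is exactly the set of $n$ for which $F_n$ does not vanish on the ideal.

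Let $\mathcal L\subseteq\mathsf T^\mathfrak q$ be any localising tensor ideal, and put $S=\{n:F_n\mathcal L\ne0\}$. By Lemma 5.1, $F_nX=0$ if and only if $e_n\otimes X=0$. Minimality then gives
$$\mathcal L(S,0)\subseteq\mathcal L\subseteq\mathcal L(S,1).\tag{5.3}$$

If $\ell<\infty$, then $\mathbf 1=u_\ell$ is built from $e_1,\dots,e_\ell$ by (5.1). Hence $\mathcal L(S,0)=\mathcal L(S,1)$, and the lattice is $\Lambda_\ell$.

## 6. Discrete valuation rings

Now let $\ell=\infty$, so that $R$ is a discrete valuation ring. We show that the interval (5.3) has exactly two elements, and then determine all inclusions.

Throughout, $L$ ranges over the $RG$-lattices. Put
$$h^L(X)=\operatorname{Hom}^*_{\mathsf T}(L,X)=\hat H^*(G,\operatorname{Hom}_R(L,X)).$$
This functor turns every short exact sequence of modules, $R$-split or not, into a long exact sequence.

### 6.1. Generators

Let $\varepsilon$ denote the augmentation. We represent $v_n$ by the module
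$$v_n=\{(a,w)\in R\oplus(R/t^n)G:\ a\equiv\varepsilon(w)\bmod t^n\},$$
which is the kernel of an $R$-split surjection onto $R/t^n$. Let $b_n\colon v_n\to v_{n-1}$ be reduction of the second coordinate. Let $s_n\colon v_{n-1}\to v_n$ be multiplication by $t$ in both coordinates. Then $b_ns_n=t$ and $s_nb_n=t$. Put $f_n=\operatorname{cone}(s_n)$.

**Lemma 6.1.**

1. *There are natural isomorphisms $\operatorname{Hom}^*(v_j\otimes L,X)\cong h^L(t^jX)$. Under them, $b_n^*$ is induced by $t\colon t^{n-1}X\to t^nX$, and $s_n^*$ by the inclusion $t^nX\subseteq t^{n-1}X$.*
2. *$\operatorname{cone}(b_n)\cong e_n$.*
3. *The objects $e_n\otimes L$ generate $\mathsf T_n$. The objects $v_j\otimes L$, for $j\ge0$, generate $\mathsf T$.*
4. *$F_nX=0$ if and only if $\operatorname{Hom}^*(f_n\otimes L,X)=0$ for all $L$.*

*Proof.* (1) The element $(1,1)$ spans a free $R$-summand of $v_j$. Its multiple $t^j(1,1)=(t^j,0)$ is $G$-fixed, and $v_j/R(t^j,0)=(R/t^j)G$. Evaluation at $(t^j,0)$ therefore gives an exact sequence of $RG$-modules
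$$0\to\operatorname{Hom}_R((R/t^j)G,X)\to\operatorname{Hom}_R(v_j,X)\to t^jX\to0 .$$
The first term is weakly injective, so applying $h^L$ gives the isomorphism. The descriptions of the maps follow from $b_n(t^n,0)=t\,(t^{n-1},0)$ and $s_n(t^{n-1},0)=(t^n,0)$.

(2) By (1), $\operatorname{Hom}^*(v_n,u_{n-1})=0$. So there is only one morphism $v_n\to v_{n-1}$ compatible with the maps to $\mathbf 1$. Now use (5.1).

(3) Let $P$ be a Sylow subgroup for the characteristic of $k$. Then $k[G/P]$ generates $\operatorname{StMod}(kG)$, and it is $F_n(e_n\otimes R[G/P])$. Lemma 5.1 gives the first claim.

A finitely generated module is an $R$-split extension of a lattice by a module killed by some $t^n$. By (5.1), the latter is built from objects of $\mathsf T_1,\dots,\mathsf T_n$. With (2), this gives the second claim.

(4) By (1), the Hom groups vanish exactly when $h^L(F_nX)=0$ for all $L$. But $h^L(F_nX)$ is the graded stable Hom over $kG$ from $L/tL$ to $F_nX$, and the modules $L/tL$ generate $\operatorname{StMod}(kG)$. ∎

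Let $\mathsf U\subseteq\mathsf T$ be the localising subcategory generated by the lattices. Lattices are compact, so the inclusion has an exact, coproduct-preserving right adjoint $r\colon\mathsf T\to\mathsf U$. For finitely generated modules this adjoint appears in [BS], where it is attributed to Poulton.

**Lemma 6.2.** *Let $Z\in\mathsf U$ and $j\ge0$.*

1. *$\operatorname{Hom}^*(v_j\otimes L,e_n\otimes Z)=0$ for $n\le j$.*
2. *$\operatorname{Hom}^*(v_j\otimes L,f_n\otimes Z)=0$ for $n>j$.*
3. *The map $v_j\otimes-\colon\operatorname{Hom}^*(L,Z)\to\operatorname{Hom}^*(v_j\otimes L,v_j\otimes Z)$ is bijective.*

*Proof.* By compactness we may assume that $Z$ is a lattice. We use Lemma 6.1(1) throughout.

(1) The module $u_n\otimes v_{n-1}\otimes Z$ is killed by $t^j$.

(2) Division by $t^j$ identifies $s_n\colon t^jv_{n-1}\to t^jv_n$ with $s_{n-j}\colon v_{n-j-1}\to v_{n-j}$. This map is injective with cokernel $kG$, via $(a,w)\mapsto w\bmod t$. It stays injective after tensoring with $Z$, and $h^L(kG\otimes Z)=0$. So $s_n\otimes Z$ induces a bijection on $\operatorname{Hom}^*(v_j\otimes L,-)$.

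(3) Compose the given map with
$$\operatorname{Hom}^*(v_j\otimes L,v_j\otimes Z)\to\operatorname{Hom}^*(v_j\otimes L,Z).$$
This second map is bijective, because $t^j$ kills $u_j\otimes Z$. The composite is $(b_1\cdots b_j)^*$, which is induced by the isomorphism $t^j\colon Z\to t^jZ$. ∎

**Lemma 6.3.** *The category $\mathsf U\cap\mathsf T^\mathfrak q$ is nonzero. If $Z,Z'$ belong to it and $Z\ne0$, then $Z'\in\operatorname{Loc}(Z\otimes L:L\text{ a lattice})$.*

*Proof.* The category contains $\Gamma_\mathfrak q\mathbf 1$, and $F_1\Gamma_\mathfrak q\mathbf 1\cong\Gamma_\mathfrak qk\ne0$.

For any $V\in\mathsf U$, the equation $b_1s_1=t$ gives a triangle
$$f_1\otimes V\to V/\!\!/t\to e_1\otimes V\to .$$
By Lemma 6.2(2) with $j=0$, the functor $r$ kills the first term. Thus $r(e_1\otimes V)\cong V/\!\!/t$.

By (L3), $Z/\!\!/t\ne0$, so $e_1\otimes Z\ne0$. The category $\operatorname{Loc}(e_1\otimes Z\otimes L:L)$ is a tensor ideal by Lemma 6.1(3). By Lemma 5.1 it equals $\mathsf T_1\cap\mathsf T^\mathfrak q$, so it contains $e_1\otimes Z'$. Applying $r$ gives $Z'/\!\!/t\in\operatorname{Loc}(Z\otimes L:L)$. Now apply (L3) to $Z'$. ∎

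### 6.2. A copy of $\mathsf U$ for every subset of $\mathbb N$

Fix $S\subseteq\mathbb N$. Let $\mathsf W_S$ be the localising subcategory of those $X$ such that, for all $L$,
$$\operatorname{Hom}^*(e_n\otimes L,X)=0\quad(n\in S),\qquad\operatorname{Hom}^*(f_n\otimes L,X)=0\quad(n\notin S).$$
Equivalently, $b_n^*$ is bijective for $n\in S$ and $s_n^*$ is bijective for $n\notin S$. So for $X\in\mathsf W_S$, the groups $\operatorname{Hom}^*(v_j\otimes L,X)$ are isomorphic for all $j$. By Lemma 6.1(3) we obtain:

**(∗)** *If $X\in\mathsf W_S$, and for one value of $j$ we have $\operatorname{Hom}^*(v_j\otimes L,X)=0$ for all $L$, then $X=0$.*

**Proposition 6.4.** *There is an object $W\in\mathsf T$, depending on $S$, with the following properties.*

1. *For $Z\in\mathsf U$, we have $W\otimes Z\in\mathsf W_S$ and $r(W\otimes Z)\cong Z$.*
2. *Every $X\in\mathsf W_S$ is isomorphic to $W\otimes rX$.*

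*Proof.* We glue the objects $v_n$ along $b_n$ for $n\in S$ and along $s_n$ for $n\notin S$. Precisely, define objects $W_n$ and maps $w_n\colon W_{n-1}\to W_n$ and $x_n\colon v_n\to W_n$ as follows. Start with $W_0=\mathbf 1$ and $x_0=\operatorname{id}$.

- If $n\in S$, put $W_n=W_{n-1}$, $w_n=\operatorname{id}$ and $x_n=x_{n-1}b_n$.
- If $n\notin S$, let $W_n$ be the homotopy pushout of $x_{n-1}$ and $s_n$. Then $w_nx_{n-1}=x_ns_n$, $\operatorname{cone}w_n\cong f_n$ and $\operatorname{cone}x_n\cong\operatorname{cone}x_{n-1}$.

Let $W=\operatorname{hocolim}W_n$, and let $y_j$ be the composite $v_j\to W_j\to W$. Then
$$y_n=y_{n-1}b_n\quad(n\in S),\qquad y_{n-1}=y_ns_n\quad(n\notin S).\tag{6.1}$$
By induction, $\operatorname{cone}x_j$ is built from the $e_n$ with $n\le j$. The map $W_j\to W$ becomes invertible modulo $\operatorname{Loc}(f_n:n>j,\ n\notin S)$, since all later $w_n$ do. Therefore
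$$\operatorname{cone}y_j\in\operatorname{Loc}\bigl(\{e_n:n\le j\}\cup\{f_n:n>j,\ n\notin S\}\bigr).\tag{6.2}$$

(1) By (6.2) and Lemma 6.2, each map
$$\theta_j\colon\operatorname{Hom}^*(L,Z)\to\operatorname{Hom}^*(v_j\otimes L,W\otimes Z),\qquad\varphi\mapsto y_j\otimes\varphi,$$
is bijective. By (6.1), $\theta_n=b_n^*\theta_{n-1}$ for $n\in S$, and $\theta_{n-1}=s_n^*\theta_n$ for $n\notin S$. Hence $W\otimes Z\in\mathsf W_S$. The bijectivity of $\theta_0$ says that $Z\cong r(W\otimes Z)$.

(2) Put $Z=rX$. By (6.2), the cone of $y_0\otimes Z\colon Z\to W\otimes Z$ lies in $\operatorname{Loc}(f_n\otimes L:n\notin S)$. It therefore has no nonzero maps to shifts of $X$. So the counit $Z\to X$ extends to a map $W\otimes Z\to X$. This map induces a bijection on every $h^L$, because the counit and $y_0\otimes Z$ do. Its cone lies in $\mathsf W_S$, and vanishes by (∗). ∎

**Proposition 6.5.** *We have $\mathcal L(S,0)\subsetneq\mathcal L(S,1)$, and no localising tensor ideal lies strictly between them.*

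*Proof.* Let $X\in\mathcal L(S,1)$. Localising at the compact objects $e_n\otimes L$ with $n\in S$ gives a triangle $X'\to X\to X''\to$. Here $X'\in\operatorname{Loc}(\mathsf T_n:n\in S)$, and $X''$ is right orthogonal to those compact objects.

Apply $\Gamma_\mathfrak q$, which preserves both conditions by (L2). For $n\notin S$, the functor $F_n$ kills $X$ and $X'$, and hence $X''$. By Lemma 6.1(4), we obtain a triangle
$$X'\to X\to X''\to,\qquad X'\in\mathcal L(S,0),\quad X''\in\mathsf W_S\cap\mathsf T^\mathfrak q .\tag{6.3}$$

Since $\Gamma_\mathfrak q(W\otimes Z)\cong W\otimes\Gamma_\mathfrak qZ$, Proposition 6.4 shows that $\mathsf W_S\cap\mathsf T^\mathfrak q$ consists of the objects $W\otimes Z$ with $Z\in\mathsf U\cap\mathsf T^\mathfrak q$. It is nonzero by Lemma 6.3 and Proposition 6.4(1). It is contained in $\mathcal L(S,1)$ and is right orthogonal to $\mathcal L(S,0)$. So the inclusion is strict.

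Now suppose $\mathcal L(S,0)\subsetneq\mathcal L\subseteq\mathcal L(S,1)$. By (6.3), $\mathcal L$ contains some $W\otimes Z$ with $0\ne Z\in\mathsf U\cap\mathsf T^\mathfrak q$. By Lemma 6.3, it then contains all of $\mathsf W_S\cap\mathsf T^\mathfrak q$. By (6.3) again, $\mathcal L=\mathcal L(S,1)$. ∎

### 6.3. Inclusions

**Proposition 6.6.** *Let $S\subseteq S'$. Then $\mathcal L(S,1)\subseteq\mathcal L(S',0)$ if and only if $S'\setminus S$ is infinite.*

*Proof.* Suppose $S'\setminus S$ is finite. Let $X\in\mathcal L(S',1)$ and $n\in S'\setminus S$. By (5.1), $X$ is built from
$$u_{n-1}\otimes X,\qquad e_n\otimes X,\qquad v_n\otimes X .$$
The middle object lies in $\mathcal L(S',0)$, and the other two lie in $\mathcal L(S'\setminus\{n\},1)$. By induction, $\mathcal L(S,1)$ and $\mathcal L(S',0)$ together generate $\mathcal L(S',1)$. Proposition 6.5 now gives $\mathcal L(S,1)\not\subseteq\mathcal L(S',0)$.

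Suppose $S'\setminus S$ is infinite. For consecutive elements $n<m$ of $S'$, consider the natural maps
$$F_nX=\frac{t^{n-1}X}{t^nX}\ \longleftarrow\ \frac{t^{n-1}X}{t^{m-1}X}\ \xrightarrow{\ t\ }\ \frac{t^nX}{t^mX}\ \longleftarrow\ \frac{t^{m-1}X}{t^mX}=F_mX .$$
The first map is surjective and the last is injective. The kernel of the first and the cokernel of the last are both $t^nX/t^{m-1}X$. This module is filtered by the $F_iX$ with $n<i<m$.

So for $X\in\mathcal L(S',1)$, the outer maps induce bijections on $h^L$. We obtain natural maps $\beta_n\colon h^L(F_nX)\to h^L(F_mX)$, and we put
$$\Psi^L(X)=\operatorname*{colim}_{n\in S'}h^L(F_nX).$$
By Lemma 2.1, applied to the functors $X\mapsto t^iX/t^jX$, this is a homological, coproduct-preserving functor on $\mathcal L(S',1)$.

The functor $\Psi^L$ vanishes on any $X$ with $F_nX=0$ for infinitely many $n\in S'$. Hence it vanishes on $\mathcal L(S,1)$. It also vanishes on each $\mathsf T_n\cap\mathsf T^\mathfrak q$ with $n\in S'$, and so on $\mathcal L(S',0)$.

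Take $X\in\mathcal L(S,1)$ and form the triangle (6.3) for $S'$. Then $\Psi^L(X'')=0$. Since $X''\in\mathsf W_{S'}$, the map $t\colon t^{n-1}X''\to t^nX''$ induces a bijection on $h^L$ for each $n\in S'$. By the five lemma, every $\beta_n$ is bijective for $X''$. Hence $h^L(F_nX'')=0$ for all $n\in S'$.

Fix $n\in S'$. Both $b_n^*$ and $s_n^*$ are now bijective for $X''$. So $t$ acts bijectively on $\operatorname{Hom}^*(v_n\otimes L,X'')$. This module is $t$-power torsion by (L1), so it is zero. By (∗), $X''=0$, and therefore $X\in\mathcal L(S',0)$. ∎

**Proof of Theorem C.** Section 5 reduced the theorem to a single $\mathfrak q$ and settled the case $\ell<\infty$. For $\ell=\infty$, (5.3) and Proposition 6.5 show that the $\mathcal L(S,\epsilon)$ list the localising tensor ideals in $\mathsf T^\mathfrak q$ without repetition.

An inclusion $\mathcal L(S,\epsilon)\subseteq\mathcal L(S',\epsilon')$ forces $S\subseteq S'$. Given $S\subseteq S'$, the inclusion clearly holds when $\epsilon\le\epsilon'$. The remaining case is Proposition 6.6. So the lattice is $\Lambda_\infty$. ∎

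**Proof of Corollary D.** Necessity follows from Lemma 2.1. For sufficiency, we must show that $\Gamma_\mathfrak qX=0$ for each $\mathfrak q\in Y_R$. Localise at $\mathfrak p=\mathfrak q\cap R$, which contains $|G|$.

If $\ell<\infty$, then $e_n\otimes X=0$ for all $n$, so $X=0$. If $\ell=\infty$, the hypotheses say that all the inclusions $t^nX\subseteq t^{n-1}X$, and the map $t\colon X\to tX$, induce bijections on $h^L$. By Lemma 6.1, $t$ then acts invertibly on $X$ in $\mathsf T$. Since $t\in\mathfrak q$, (L3) gives $\Gamma_\mathfrak qX=0$. ∎
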